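\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bD}{\bm{D}}
\newcommand{\one}{\bm{1}}

\title{\bf Fractional Assignment Beyond $\ell_1$ Preferences}
\author{Claude}
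\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In fractional assignment, $n$ divisible objects are shared among $n$ agents, each of whom wants a distribution close to her ideal one.
Efficiency, fairness, and strategyproofness are known to be compatible when closeness is measured by the $\ell_1$ distance.
We show that under any strictly convex norm, including $\ell_p$ for $1<p<\infty$, every Pareto efficient and strategyproof mechanism appoints a \emph{scapegoat}.
Whenever each agent could absorb the mismatch between supply and demand by herself, one agent absorbs all of it regardless of her report, and all other agents receive their ideal distributions.
The theorem requires neither continuity nor non-bossiness.
It holds more generally for dividing two or more commodities among any number of agents, on every domain of single-peaked preferences that contains the preferences induced by one such norm, and it is a complete characterization when there are no boundary constraints.
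We also prove that $\ell_1$ is the only permutation-invariant norm that admits a utilitarian-optimal and strategyproof mechanism satisfying equal treatment of equals, with the single possible exception of $\ell_\infty$ for $n=4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that $n$ workers share $n$ recurring tasks, and that each worker has an ideal way of splitting her time among them.
The ideal splits will rarely cover every task exactly, so someone has to deviate from hers.
Deciding who deviates, and by how much, is the \emph{fractional assignment} problem introduced by \citet{Ramezanian24}.
It is a multidimensional relative of the division problem of \citet{Sprumont91}, in which a single commodity is divided among agents with single-peaked preferences.

For a single commodity, the uniform rule is Pareto efficient, envy-free, and strategyproof.
The same three properties can be achieved in fractional assignment if agents evaluate a distribution by its $\ell_1$ distance from their ideal \citep{Ramezanian24}.
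\citet{KawaseSuSuYo26} recently gave two mechanisms, based on water filling and on quadratic programming, that are in addition utilitarian-optimal and satisfy equal treatment of equals.

The $\ell_1$ distance is a strong assumption, however.
It makes a worker indifferent between a large deviation on one task and the same total deviation spread over many tasks.
\citet{KawaseSuSuYo26} therefore raised the question of what can be done under other distances, in particular $\ell_p$ for $p>1$.
A more basic question lies behind theirs.
With several commodities and general single-peaked preferences, every efficient and strategyproof mechanism for two agents is dictatorial \citep{Amoros02}.
For more agents, we are not aware of any description of these mechanisms, either on the full domain or for a fixed strictly convex norm.
What do efficient and strategyproof mechanisms look like beyond $\ell_1$, and can any of them be fair?

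\subsection{Overview of Results}

Call a profile \emph{moderate} if the ideal bundles are interior and every single agent could absorb the entire mismatch between supply and demand while keeping an interior bundle.
In fractional assignment, this means that the ideal distributions have full support and any $n-1$ agents together demand less than one unit of each object.
\begin{itemize}
\item \textbf{The scapegoat theorem} (\Cref{thm:scapegoat}).
Fix any strictly convex norm.
At every moderate profile with a nonzero mismatch, a Pareto efficient and strategyproof mechanism gives $n-1$ agents their ideal bundles.
The remaining agent receives what is left, and no report of hers changes the outcome.
This holds for any number of agents, any closed convex consumption set of dimension at least two, and any domain of single-peaked preferences containing those induced by the norm.
If bundles are unconstrained, the theorem characterizes all efficient and strategyproof mechanisms (\Cref{cor:characterization}).
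\item \textbf{No fairness under $\ell_p$} (\Cref{cor:unfair}).
For $n\ge3$ and $1<p<\infty$, every Pareto efficient and strategyproof fractional assignment mechanism violates envy-freeness and equal treatment of equals.
It cannot even guarantee each agent a positive constant overlap with her ideal distribution.
\item \textbf{Uniqueness of $\ell_1$} (\Cref{thm:unique}).
Among all norms that treat the objects symmetrically, including polyhedral ones, only $\ell_1$ admits a utilitarian-optimal and strategyproof mechanism satisfying equal treatment of equals.
One case remains undecided, namely $\ell_\infty$ with $n=4$.
\end{itemize}
The scapegoat theorem cannot be strengthened to a dictatorship theorem, and its restriction to moderate profiles cannot be dropped (\Cref{ex:no-dictator}).

Its proof rests on an analogy with budget balance.
Efficiency forces the agents' disutilities to sum to the norm of the mismatch.
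Strategyproofness forces each positive disutility to equal this norm minus a rebate that is locally independent of the agent's own report.
If several agents share the mismatch, their rebates satisfy a linear identity that the curvature of the norm should exclude.
The difficulty is that the set of agents who share the mismatch may depend on the profile in an arbitrary, even non-measurable, way.
We use Ramsey's theorem to find a box of profiles on which this set is constant and all of its members vary their reports.

\subsection{Related Work}

The closest works on fractional assignment are those of \citet{Ramezanian24} and \citet{KawaseSuSuYo26}, both of which are confined to $\ell_1$.
In the public-goods counterpart, budget aggregation, impossibility results for norm-based preferences were obtained by \citet{BrandtGrSeSu24} and \citet{BeiBrGr26}.

For several commodities with single-peaked preferences, the two-agent theorem of \citet{Amoros02} led later authors to weaken efficiency \citep{AnnoSa13,MorimotoSeCh13,Bonifacio25}.
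\citet{Bonifacio25} derived from a theorem of \citet{Serizawa02} that, on the full domain, efficiency and strategyproofness are incompatible with equal treatment for any number of agents.
That argument needs preferences of many shapes, so it does not apply when agents report only an ideal point, and it does not describe the mechanisms.
For exchange economies with monotone preferences, a line of work that includes \citet{Hurwicz72}, \citet{Zhou91}, and \citet{KatoOh02} led to the theorem of \citet{Momi20} that efficient and strategyproof mechanisms give the whole endowment to one agent.
Our theorem is a counterpart for satiated preferences, in which one agent receives the whole burden.

We borrow several ideas from mechanism design with money.
The envelope argument in \Cref{lem:menu} follows \citet{Holmstrom79}.
The use of alternating sums over a box to refute budget balance is due to \citet{Walker80}; see also \citet{GreenLa79} and \citet{HurwiczWa90}.
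The scapegoat resembles the ``sink agent'' of \citet{NathSa19}.
Rules that select an agent on the basis of the others' reports appear in \citet{SatterthwaiteSo81} and \citet{KatoOh02}, and are called \emph{impartial} by \citet{HolzmanMo13}.

\section{Preliminaries}
\label{sec:model}

\subsection{Model}

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ agents.
The set of \emph{bundles} is a closed convex subset $K$ of a Euclidean space, with $\dim K\ge2$.
We write $K^\circ$ for its relative interior and $V$ for the linear space parallel to its affine hull.
Topological notions refer to this affine hull.
The \emph{supply} is a vector $\bm\omega$ with $\bm\omega/n\in K^\circ$, and an \emph{allocation} is a tuple $X=(\bx_i)_{i\in N}\in K^N$ with $\sum_i\bx_i=\bm\omega$.

In \emph{fractional assignment}, there is a set $M$ of $n\ge3$ objects, $K$ is the simplex $\Delta$ of distributions over $M$, and $\bm\omega=\one$.
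Then $V=\{\bz\in\R^M\mid\sum_jz_j=0\}$, and allocations are doubly stochastic matrices.
We write $\be_j$ for the distribution concentrated on $j$ and $\bu$ for the uniform distribution.
Taking $K$ to be a box or an orthant gives the multi-commodity division problem.

A preference is a complete and transitive relation on $K$.
It is \emph{single-peaked} if one bundle, its \emph{peak}, is strictly preferred to all others, and moving from any bundle in a straight line toward the peak never makes the agent worse off.
Fix a norm $\|\cdot\|$ on $V$.
The \emph{norm preference} with peak $\bp\in K$ ranks bundles $\bx$ by the \emph{disutility} $\|\bx-\bp\|$, with smaller values preferred.
The norm is \emph{strictly convex} if $\|\by+\bz\|=\|\by\|+\|\bz\|$ holds only when one of $\by,\bz$ is a nonnegative multiple of the other.
The $\ell_p$ norms with $1<p<\infty$ are strictly convex.

A \emph{domain} is any set $\mathcal D$ of single-peaked preferences that contains all norm preferences.
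The smallest domain, the \emph{norm domain}, contains nothing else, so that agents report only their peaks.
With the Euclidean norm, the multidimensional single-peaked preferences of \citet{Amoros02} also form a domain.

A \emph{mechanism} $\psi$ maps each profile $R\in\mathcal D^N$ to an allocation.
It is \emph{strategyproof} if no agent can obtain a bundle she strictly prefers by misreporting.
It is \emph{Pareto efficient} if there is never an allocation that all agents weakly prefer to $\psi(R)$ and some agent strictly prefers.
It is \emph{envy-free} if no agent ever strictly prefers another agent's bundle to her own, and it satisfies \emph{equal treatment of equals} if agents with the same report receive the same bundle.
On the norm domain, it is \emph{utilitarian-optimal} if it always minimizes the sum of the disutilities.

For a profile with peaks $(\bp_i)_{i\in N}$, define the \emph{mismatch} $\bD$ and the \emph{residual} $\bc_i$ of agent $i$ by
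\[
\bD\coloneqq\bm\omega-\sum_{i\in N}\bp_i,
\qquad
\bc_i\coloneqq\bm\omega-\sum_{i'\ne i}\bp_{i'}=\bp_i+\bD .
\]
The residual of an agent does not depend on her own report.

\begin{definition}
A profile is \emph{moderate} if $\bp_i\in K^\circ$ and $\bc_i\in K^\circ$ for every $i\in N$.
\end{definition}

The peak profiles satisfying this condition form an open convex set that contains every allocation in $(K^\circ)^N$.

\subsection{Basic Properties of Strictly Convex Norms}

In this subsection and in \Cref{sec:scapegoat,sec:consequences}, the norm is strictly convex.
We first describe efficient allocations.

\begin{lemma}\label{lem:efficient}
Let $X$ be a Pareto efficient allocation for a profile $R$.
\begin{enumerate}[(i)]
\item If $\bD=\bm0$, every agent receives her peak. If some agent receives her residual, all other agents receive their peaks.
\item Suppose that $R$ is moderate and that every agent who does not have a norm preference receives her peak or her residual.
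Then there are $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ such that $\bx_i=\bp_i+\lambda_i\bD$ for all $i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because otherwise the allocation described would Pareto dominate $X$.

For (ii), we may assume by (i) that $\bD\ne\bm0$ and that nobody receives her residual.
Let $\bz_i\coloneqq\bx_i-\bp_i$, so that $\sum_i\bz_i=\bD$ and every agent with $\bz_i\neq\bm0$ has a norm preference.
Put $E\coloneqq\sum_i\|\bz_i\|\ge\|\bD\|$ and $\lambda_i\coloneqq\|\bz_i\|/E$.
The bundle $\bp_i+\lambda_i\bD$ lies on the segment $[\bp_i,\bc_i]\subseteq K$, so these bundles form an allocation.
Compared with $X$, it multiplies each agent's distance from her peak by $\|\bD\|/E$.
Efficiency gives $E=\|\bD\|$, and strict convexity then gives $\bz_i=\lambda_i\bD$.
\end{proof}

Next, fix a Pareto efficient and strategyproof mechanism, an agent $i$, and reports $R_{-i}$ of the others such that $\bc\coloneqq\bc_i\in K$.
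The \emph{menu} $O$ of agent $i$ is the set of bundles that she can obtain with some report.
For $\bq\in K$, let $\bx(\bq)$ be her bundle when she reports the norm preference with peak $\bq$, and let $f(\bq)\coloneqq\|\bx(\bq)-\bq\|$.
By strategyproofness, $\bx(\bq)$ is a point of $O$ nearest to $\bq$.
Hence $f$ is the distance to $O$, so $f$ is $1$-Lipschitz and $O=f^{-1}(0)$ is closed.
By \Cref{lem:efficient}(i), we have $\bc\in O$.

\begin{lemma}\label{lem:menu}
Let $U\subseteq K^\circ$ be an open convex set containing $\bc$.
\begin{enumerate}[(i)]
\item If $\bx(\bq)\in[\bq,\bc]$ for all $\bq\in U$, then $\|\bx(\bq)-\bc\|$ is locally constant on $\{\bq\in U\mid f(\bq)>0\}$.
\item If $\bx(\bq)\in\{\bq,\bc\}$ for all $\bq\in U$, then $U\subseteq O$ or $O=\{\bc\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $U$, the function $r(\bq)\coloneqq\|\bx(\bq)-\bc\|$ equals $\|\bq-\bc\|-f(\bq)$ and is therefore Lipschitz.
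By Rademacher's theorem, both $f$ and $\|\cdot-\,\bc\|$ are differentiable at almost every $\bq\in U$.
Take such a point with $f(\bq)>0$.
Since $\bq-\bx(\bq)$ is a positive multiple of $\bq-\bc$, the norm is differentiable at both vectors, with the same gradient.
The function $\bq'\mapsto\|\bq'-\bx(\bq)\|-f(\bq')$ is nonnegative and vanishes at $\bq$, so $\nabla f(\bq)$ equals this gradient as well.
Thus $\nabla r=\bm0$ almost everywhere on the open set $\{\bq\in U\mid f(\bq)>0\}$, and $r$ is locally constant there.

(ii) The continuous function $f(\bq)/\|\bq-\bc\|$ takes only the values $0$ and $1$ on $U\setminus\{\bc\}$.
This set is connected because $\dim K\ge2$, so the function is constant.
If it equals $0$, then $U\subseteq O$.
If it equals $1$, then $\bc$ is an isolated point of $O$, and we show that $O=\{\bc\}$.

Otherwise, the nonempty closed set $O\setminus\{\bc\}$ has a point $\by$ nearest to $\bc$, at distance $\rho>0$.
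Let $\bq\coloneqq\frac23\by+\frac13\bc$.
Then $\|\bx(\bq)-\bq\|\le\rho/3$, so $\bx(\bq)\ne\bc$ and
\[
\rho\le\|\bx(\bq)-\bc\|\le\|\bx(\bq)-\bq\|+\|\bq-\bc\|\le\rho .
\]
By strict convexity, $\bx(\bq)=\by$.
Let $X$ be the outcome when agent $i$ reports $\bq$, and let $X^0$ be the allocation that gives her $\bc$ and gives all others their peaks.
The allocation $\frac23X+\frac13X^0$ gives agent $i$ her peak $\bq\ne\by$ and moves every other agent toward her own peak.
It Pareto dominates $X$, a contradiction.
\end{proof}

\section{The Scapegoat Theorem}
\label{sec:scapegoat}

\begin{definition}
Agent $i$ is a \emph{scapegoat} of a mechanism $\psi$ at a profile $R$ if, for every $R_i'\in\mathcal D$, the allocation $\psi(R_i',R_{-i})$ gives all other agents their peaks and gives $i$ her residual.
\end{definition}

\begin{theorem}\label{thm:scapegoat}
Let the norm be strictly convex, and let $\psi$ be a Pareto efficient and strategyproof mechanism on any domain.
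Then $\psi$ has exactly one scapegoat at every moderate profile with $\bD\ne\bm0$.
\end{theorem}

We first isolate the combinatorial core of the argument in \Cref{prop:sharing}, and then apply it to a suitable family of profiles.

\subsection{Sharing a Non-Polynomial Cost}

Call a real function \emph{nowhere polynomial} if it does not agree with a polynomial on any open interval.
The next two lemmas are proved in Appendix~\ref{app:analytic}.

\begin{lemma}\label{lem:direction}
For every nonzero $\bD\in V$, there is $\bw\in V$ such that $g(\xi)\coloneqq\|\bD-\xi\bw\|$ is nowhere polynomial and is nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $m\ge1$ and $\varepsilon>0$, and let $g\colon[0,m\varepsilon]\to\R$ be continuous and nowhere polynomial.
There are infinite sets $A_1,\dots,A_m\subseteq(0,\varepsilon)$ such that, for every nonempty $T\subseteq\{1,\dots,m\}$ and every choice of distinct $a_i^0,a_i^1\in A_i$ for $i\in T$,
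\begin{equation}\label{eq:alternating}
\sum_{\sigma\in\{0,1\}^T}(-1)^{\sum_i\sigma_i}\,g\Big(\sum_{i\in T}a_i^{\sigma_i}\Big)\ne0 .
\end{equation}
\end{lemma}

We also use the \emph{product Ramsey theorem} \citep[Section~5.1]{GrahamRoSp90}: for all positive integers $h,k,r$ there is $L$ such that every $r$-coloring of a product of $h$ sets of size $L$ contains a monochromatic product of $h$ subsets of size $k$.

For $\bt\in[0,\varepsilon]^m$, write $|\bt|\coloneqq\sum_it_i$.
No regularity is assumed of the functions $f_i$ below.

\begin{proposition}\label{prop:sharing}
Let $g\colon[0,m\varepsilon]\to(0,\infty)$ be continuous and nowhere polynomial, and let $f_1,\dots,f_m\colon[0,\varepsilon]^m\to[0,\infty)$.
Put $r_i(\bt)\coloneqq g(|\bt|)-f_i(\bt)$ and $S(\bt)\coloneqq\{i\mid 0<f_i(\bt)<g(|\bt|)\}$, and suppose that the following hold.
\begin{enumerate}[(a)]
\item If $S(\bt)\ne\emptyset$, then $\sum_{i=1}^mf_i(\bt)=g(|\bt|)$.
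\item If $i\in S(\bt)$ and $\bt'$ arises from $\bt$ by increasing $t_i$, then $i\in S(\bt')$ and $r_i(\bt')=r_i(\bt)$.
\end{enumerate}
Then $S(\bm0)=\emptyset$.
\end{proposition}

\begin{proof}
If $S(\bt)\ne\emptyset$, then (a) shows that $|S(\bt)|\ge2$ and that $f_i(\bt)=0$ for all $i\notin S(\bt)$.
Consequently,
\begin{equation}\label{eq:balance}
\sum_{i\in S(\bt)}r_i(\bt)=(|S(\bt)|-1)\,g(|\bt|).
\end{equation}

Take $A_1,\dots,A_m$ from \Cref{lem:generic}.
For $T\subseteq\{1,\dots,m\}$, a \emph{$T$-grid of size $k$} is a product $B_1\times\dots\times B_m$ in which $B_i$ is a $k$-element subset of $A_i$ for $i\in T$ and $B_i=\{0\}$ for $i\notin T$.
Call $T$ \emph{large} if, for every $k$, there is a $T$-grid of size $k$ on which $S(\bt)$ is never empty.

Suppose that $S(\bm0)\ne\emptyset$.
Then the empty set is large, so there is an inclusion-maximal large set $T$.
Color each point $\bt$ by $S(\bt)$.
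By the product Ramsey theorem, there are $T$-grids of every size on which $S(\bt)$ is constant and nonempty (this is trivial if $T=\emptyset$).
As there are finitely many colors, one set $S$ with $|S|\ge2$ occurs for arbitrarily large sizes, and hence for all sizes.

We claim that $S\subseteq T$.
If $i\in S\setminus T$, take a $T$-grid of size $k$ and color $S$, and replace $B_i=\{0\}$ by any $k$-element subset of $A_i$.
By (b), we have $i\in S(\bt)$ at every point of the new grid.
Thus $T\cup\{i\}$ is large, contradicting maximality.

Now take a $T$-grid of size $2$ and color $S$, and form the alternating sum of \eqref{eq:balance} over its points.
For each $i\in S$, we have $i\in T$, and by (b) the function $r_i$ agrees on any two grid points that differ only in coordinate $i$.
Hence the left-hand side sums to zero.
The right-hand side does not, by \eqref{eq:alternating} and $|S|\ge2$.
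\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:scapegoat}}{Theorem 1}}

Say that an agent is \emph{split} at a profile if $\psi$ gives her neither her peak nor her residual.
For an agent $i$ at a moderate profile, let $U_i$ be the set of peaks she can report while keeping the profile moderate.
This set is open and convex, and it contains both $\bp_i$ and $\bc_i$.

\begin{proposition}\label{prop:no-split}
No agent is split at a moderate profile.
\end{proposition}

\begin{proof}
Call an agent \emph{standard} if she reports a norm preference.
We use induction on the number $k$ of nonstandard agents.
Fix $k\ge0$, and assume that the statement holds for all smaller numbers.

\medskip
\underline{Step 1}: Nonstandard agents are not split.
Let $i$ be a nonstandard agent at a moderate profile with $k$ such agents.
If she instead reports a norm preference with peak $\bq\in U_i$, she receives $\bq$ or $\bc_i$ by the induction hypothesis.
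By \Cref{lem:menu}(ii), her menu contains $\bp_i$ or equals $\{\bc_i\}$.
In the first case, strategyproofness gives her $\bp_i$, and in the second case she receives $\bc_i$.

It now follows from \Cref{lem:efficient}(ii) that, at every moderate profile with $k$ nonstandard agents, the outcome has the form
\begin{equation}\label{eq:segment}
\bx_i=\bp_i+\lambda_i\bD\quad(i\in N),\qquad\lambda_i\ge0,\qquad\textstyle\sum_i\lambda_i=1 .
\end{equation}

\medskip
\underline{Step 2}: Standard agents are not split.
Fix a moderate profile $R$ with $k$ nonstandard agents, and let $1,\dots,m$ be the standard agents, where $m\ge1$.
By \Cref{lem:efficient}(i), we may assume that $\bD\ne\bm0$.
Take $\bw$ and $g$ from \Cref{lem:direction}.
For $\bt\in[0,\varepsilon]^m$, let $R(\bt)$ be the profile in which each standard agent $i$ reports the norm preference with peak $\bp_i+t_i\bw$ and the other reports are unchanged.
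Choose $\varepsilon>0$ so that all these profiles are moderate.
The mismatch at $R(\bt)$ has norm $g(|\bt|)\ge g(0)>0$.

Let $f_i(\bt)$ be the disutility of standard agent $i$ at $R(\bt)$.
In the notation of \Cref{prop:sharing}, equation~\eqref{eq:segment} shows that $S(\bt)$ is the set of split standard agents and that $r_i(\bt)$ is the distance between agent $i$'s bundle and her residual.
We check the two hypotheses.

For (a), suppose that some agent is split.
Then no weight in \eqref{eq:segment} equals $1$.
By Step~1, each nonstandard agent has weight $0$ or $1$, and hence weight $0$.
The weights of the standard agents therefore sum to $1$.

For (b), let $i\in S(\bt)$ and increase $t_i$ while keeping the other coordinates fixed.
The disutility $f_i$ varies continuously, since it is the distance to a fixed menu.
By \eqref{eq:segment} and \Cref{lem:menu}(i), the value $r_i$ is constant as long as $f_i$ remains positive.
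During this time $f_i=g-r_i$ is nondecreasing, so it never reaches $0$.
Thus $r_i$ keeps its positive initial value, and agent $i$ remains split.

\Cref{prop:sharing} gives $S(\bm0)=\emptyset$, which completes the induction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:scapegoat}]
Let $R$ be moderate with $\bD\ne\bm0$.
By \Cref{prop:no-split}, each agent $i$ receives $\bp_i$ or $\bp_i+\bD$.
Since the bundles sum to $\bm\omega$, exactly one agent $i^*$ receives her residual, and no other agent can be a scapegoat.
By \Cref{prop:no-split} again, \Cref{lem:menu}(ii) applies to $i^*$ with $U=U_{i^*}$.
Her peak belongs to $U_{i^*}$, but by strategyproofness it does not belong to her menu.
Hence her menu is $\{\bc_{i^*}\}$.
She therefore receives $\bc_{i^*}$ for every report, and by \Cref{lem:efficient}(i) all other agents receive their peaks.
\end{proof}

\section{Consequences of the Scapegoat Theorem}
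\label{sec:consequences}

When $K=\R^d$, as when agents divide net trades that may have either sign, every profile is moderate and we obtain a complete characterization.
Call a map $\pi$ from the profiles with $\bD\ne\bm0$ to $N$ \emph{impartial} if $\pi(R)=i$ implies $\pi(R_i',R_{-i})=i$ whenever the latter is defined.

\begin{corollary}\label{cor:characterization}
Let $K=\R^d$ with $d\ge2$.
A mechanism is Pareto efficient and strategyproof if and only if there is an impartial map $\pi$ such that all agents receive their peaks when $\bD=\bm0$, and all agents other than $\pi(R)$ receive their peaks when $\bD\ne\bm0$.
\end{corollary}

\begin{proof}
For necessity, let $\pi(R)$ be the scapegoat at $R$.
Conversely, an allocation that gives $n-1$ agents their peaks is Pareto efficient.
Moreover, given the others' reports, an agent who is selected for some report receives her residual for every report, and an agent who is never selected always receives her peak.
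\end{proof}

We now turn to fractional assignment.
Recall that the \emph{overlap} of two distributions $\bx$ and $\bp$ is $\sum_j\min\{x_j,p_j\}$.
Equal division gives every agent an overlap of at least $1/n$ with her peak.

\begin{corollary}\label{cor:unfair}
Consider fractional assignment with $n\ge3$ and a strictly convex norm, such as $\ell_p$ with $1<p<\infty$.
Every Pareto efficient and strategyproof mechanism has the following properties.
\begin{enumerate}[(i)]
\item If all agents report the norm preference with the same peak $\bq\ne\bu$, where $0<q_j<1/(n-1)$ for all $j$, then $n-1$ agents receive $\bq$ and one agent has $n$ times her disutility from equal division.
In particular, the mechanism violates envy-freeness and equal treatment of equals.
\item For every $\varepsilon>0$, there is a profile at which $n-1$ agents receive their peaks and the remaining agent has overlap less than $\varepsilon$ with hers.
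\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the profile is moderate and $\bD=n(\bu-\bq)\ne\bm0$.
The scapegoat has disutility $\|\bD\|=n\|\bu-\bq\|$.

For (ii), identify $M$ with $N$.
For $0<\delta<\min\{\varepsilon,1\}$, the peaks $\bp_i=(1-\delta)\be_i+\delta\bu$ form a moderate profile with $\bc_i=\bp_i$.
Perturb it slightly so that it remains moderate, $\bD\ne\bm0$, and $c_{ij}<\varepsilon$ for all $j\ne i$.
Let the scapegoat $i$ change her peak to $\be_j$ for some $j\ne i$.
The outcome does not change, and her overlap is $c_{ij}<\varepsilon$.
\end{proof}

Standard regularity conditions carry the conclusion beyond moderate profiles.
A mechanism is \emph{non-bossy} if an agent cannot change the allocation without changing her own bundle.

\begin{corollary}\label{cor:global}
Let $\psi$ be Pareto efficient and strategyproof on the norm domain.
\begin{enumerate}[(i)]
\item If $\psi$ is continuous, there is a fixed agent $i^*$ who is a scapegoat at every profile with $\bc_{i^*}\in K$.
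\item If $\psi$ is non-bossy, then at every profile where all assigned bundles lie in $K^\circ$, at most one agent does not receive her peak.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The moderate profiles with $\bD\ne\bm0$ form an open convex set with an affine subspace of codimension at least two removed.
This set is connected, so by continuity the scapegoat is the same agent $i^*$ throughout.
If $\bc_{i^*}$ and the other agents' peaks lie in $K^\circ$, then any peak of $i^*$ close to but different from $\bc_{i^*}$ yields such a profile.
Hence $i^*$ is a scapegoat for these reports of the others.
For general reports with $\bc_{i^*}\in K$, replace each $\bp_i$ by $(1-\theta)\bp_i+\theta\bm\omega/n$ and let $\theta\downarrow0$.

(ii) Let $X$ be the outcome, and assume that $\bD\ne\bm0$, since otherwise all agents receive their peaks.
For $\theta\in(0,1)$, replace the peaks one at a time by $\bq_i\coloneqq\bx_i+\theta(\bp_i-\bx_i)$.
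At her turn, $\bx_i$ is a point of agent $i$'s menu nearest to $\bp_i$, so by strict convexity it is the unique point nearest to $\bq_i$.
By non-bossiness, the outcome remains $X$.
For small $\theta$, the final profile is moderate with mismatch $\theta\bD$.
By \Cref{thm:scapegoat}, at most one agent has $\bq_i\ne\bx_i$, that is, $\bp_i\ne\bx_i$.
\end{proof}

Without continuity, the scapegoat can vary.
For instance, agent~$1$ may receive her peak while her report determines the order of a serial dictatorship among the others.
The next example shows that there need not be a dictator, and that there need not be a scapegoat at profiles that are not moderate.

\begin{example}\label{ex:no-dictator}
Consider fractional assignment with $n=3$ on the norm domain of $\ell_p$, where $1<p<\infty$.
For $\{i,i'\}=\{1,2\}$, give agent $i$ the point nearest to $\bp_i$ in
\[
\big\{\bx\in\Delta\;\big|\;x_j\le\max\{1/2,\,1-p_{i'j}\}\text{ for all }j\in M\big\},
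\]
and give agent $3$ what remains.

If $\bp_1+\bp_2\le\one$, agents $1$ and $2$ receive their peaks.
Otherwise, exactly one object $j$ has $p_{1j}+p_{2j}>1$.
Let $\bv$ have entry $-1$ at $j$ and $1/2$ elsewhere; it is the unique shortest vector of $V$ whose $j$th entry is at most $-1$.
Agent $i\in\{1,2\}$ then receives $\bp_i+a_i\bv$, where $a_i$ is the amount by which $p_{ij}$ exceeds her bound on $j$, or $0$ if it does not exceed it.
Indeed, if $a_i>0$ she keeps at least $1/2$ of object $j$, so her other bounds are met.
We have $a_1+a_2=p_{1j}+p_{2j}-1$, so the two agents hold exactly one unit of $j$ and one unit of the other objects combined.
Hence the outcome is an allocation.

In every allocation, the disutilities of agents $1$ and $2$ sum to at least $(a_1+a_2)\|\bv\|$, with equality only if both deviate along $\bv$.
Thus no other allocation is weakly better for both of them, and the mechanism is Pareto efficient.
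It is strategyproof because agents $1$ and $2$ choose from sets that they cannot influence, while agent $3$ is ignored.
When all three agents report $\be_1$, nobody receives her peak.
\end{example}

\section{Uniqueness of the \texorpdfstring{$\ell_1$}{l1} Distance}
\label{sec:unique}

In this section, we drop strict convexity and consider fractional assignment on the norm domain.
A norm on $V$ is \emph{symmetric} if it is invariant under permutations of the objects.

\begin{theorem}\label{thm:unique}
Let $n\ge3$, and let $\|\cdot\|$ be a symmetric norm on $V$.
If $n=4$, assume that it is not a multiple of $\ell_\infty$.
Then there is a utilitarian-optimal and strategyproof mechanism satisfying equal treatment of equals if and only if $\|\cdot\|$ is a multiple of $\ell_1$ on $V$.
\end{theorem}

The ``if'' direction is due to \citet{KawaseSuSuYo26}, whose mechanisms are also envy-free.
For the converse, we construct a profile at which only agent~$1$ can absorb the mismatch efficiently, and show that she gains by imitating a group of identical agents.

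\subsection{Basic Properties of Symmetric Norms}

Scale the norm so that $\|\be_j-\be_k\|=1$ for $j\ne k$.
For nonempty $S\subseteq M$, write $\bz(S)\coloneqq\sum_{j\in S}z_j$, and let $\bu_S$ be the uniform distribution on $S$.
For $1\le k\le n-1$, define
\[
\mu_k\coloneqq\max\{\bz(S)\mid\bz\in V,\ \|\bz\|\le1\},\qquad\text{where }|S|=k .
\]
A vector $\bh\in\R^M$ \emph{supports} $\bz\in V$ if $\bh\cdot\bz=\|\bz\|$ and $\bh\cdot\by\le\|\by\|$ for all $\by\in V$.
Every $\bz\in V$ has a supporting vector.

\begin{lemma}\label{lem:symmetric}
The following hold.
\begin{enumerate}[(i)]
\item We have $\mu_k=\mu_{n-k}\ge1$, and $\mu_k/k$ is nonincreasing in $k$.
\item If $\mu_k=1$ for all $k$, then $\|\bz\|=\frac12\sum_j|z_j|$ for all $\bz\in V$.
\item For $\emptyset\ne S\subsetneq M$, we have $\|\bu_{M\setminus S}-\bu_S\|=1/\mu_{|S|}$.
\item For $\bz\in V$ and $j,k\in M$, we have $z_j-z_k\le2\|\bz\|$.
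\item If $\bh$ supports $\bz$ and $h_j>h_k$, then $z_j\ge z_k$.
\item If $\bc_1\in\Delta$, the allocation $X$ is utilitarian-optimal, and $\bh$ supports $\bD$, then $\bh$ supports $\bx_i-\bp_i$ for every $i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from $\bz(S)=-\bz(M\setminus S)$ and the scaling.
The second follows from $(k-1)\bz(S)=\sum_{j\in S}\bz(S\setminus\{j\})$ for $|S|=k$.

(ii) Taking $S$ to be the set of positive coordinates gives $\|\bz\|\ge\frac12\sum_j|z_j|$.
The reverse inequality holds because $\bz$ is a nonnegative combination of vectors $\be_j-\be_k$ with total weight $\frac12\sum_j|z_j|$.

(iii) Averaging a maximizer of $\bz(S)$ over the permutations that preserve $S$ gives the vector $\mu_{|S|}(\bu_S-\bu_{M\setminus S})$.
It is again a maximizer, so it has norm $1$.

(iv) and (v) Let $\bz'$ arise from $\bz$ by exchanging coordinates $j$ and $k$.
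Then $\|\bz'\|=\|\bz\|$ and $\bz-\bz'=(z_j-z_k)(\be_j-\be_k)$, which gives (iv).
If $\bh$ supports $\bz$, then $0\le\bh\cdot(\bz-\bz')=(h_j-h_k)(z_j-z_k)$, which gives (v).

(vi) Giving agent $1$ her residual and all others their peaks has total disutility $\|\bD\|$.
Hence $\|\bD\|=\sum_i\bh\cdot(\bx_i-\bp_i)\le\sum_i\|\bx_i-\bp_i\|\le\|\bD\|$, and equality holds term by term.
\end{proof}

\begin{lemma}\label{lem:partition}
Suppose that the norm is not a multiple of $\ell_1$ and, if $n=4$, not a multiple of $\ell_\infty$.
Then $M$ can be partitioned into nonempty sets $A,B,T$ of sizes $a,b,t$ such that, with $S\coloneqq A\cup B$ and $s\coloneqq a+b$, the following hold.
\begin{enumerate}[(i)]
\item There is $\kappa\in(0,\mu_s)$ such that $\bz(T)\le\kappa\|\bz\|$ for every $\bz\in V$ with at most $a$ negative coordinates in $S$.
\item We have $\mu_b/b>\mu_s/s$.
\end{enumerate}
\end{lemma}

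\begin{proof}
Let $t$ be the smallest index with $\mu_t>1$, which exists by \Cref{lem:symmetric}(ii), and put $s\coloneqq n-t$.
Then $\mu_s=\mu_t$, $s\ge t$, and $s\ge2$.
Partition $M$ into sets $S$ and $T$ of sizes $s$ and $t$.
It remains to choose $a$.

\medskip
\underline{Case 1}: $\mu_{s-1}/(s-1)>\mu_s/s$.
Take $a=1$, so that (ii) holds.
If $\bz$ has at most one negative coordinate in $S$, then $\bz(T)\le-z_j$ for some $j\in S$.
If $t\ge2$, then $\mu_1=1$ and so $\bz(T)\le\|\bz\|$.
If $T=\{k\}$, then $2z_k\le z_k-z_j\le2\|\bz\|$ by \Cref{lem:symmetric}(iv).
Thus (i) holds with $\kappa=1$.

\medskip
\underline{Case 2}: $\mu_{s-1}/(s-1)=\mu_s/s$.
Take $a=s-1$ and $\kappa=\mu_{s-1}<\mu_s$.
If $z_j\ge0$ for some $j\in S$, then $\bz(T)\le-\bz(S\setminus\{j\})\le\kappa\|\bz\|$, so (i) holds.

Suppose that (ii) fails.
Then $s\mu_1\le\mu_s=\mu_t\le t\mu_1$, so $s=t\ge2$ and $\mu_t=t\mu_1$.
The case assumption and the minimality of $t$ give $1=\mu_{t-1}=(t-1)\mu_1$.
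Hence $t=2$, $n=4$, $\mu_1=1$, and $\mu_2=2$.
Since $\mu_1=1$, the norm is at least $\ell_\infty$.
By \Cref{lem:symmetric}(iii), the six permutations of $(1,1,-1,-1)$ have norm $1$, and their convex hull is the $\ell_\infty$ unit ball of $V$.
The norm therefore equals $\ell_\infty$, which was excluded.
\end{proof}

\subsection{Proof of \texorpdfstring{\Cref{thm:unique}}{Theorem 2}}

\begin{proof}
Suppose that the norm is not a multiple of $\ell_1$, and let $\psi$ be utilitarian-optimal and satisfy equal treatment of equals.
We show that $\psi$ is not strategyproof.
Take the partition from \Cref{lem:partition}, let $m\coloneqq a+t-1$, and define
\begin{gather*}
\by\coloneqq\bu_{A\cup T},\qquad\bv\coloneqq\bu_T-\bu_S,\qquad\bw\coloneqq\bu_T-\bu_A,\\
\bq\coloneqq\by-\eta\bw,\qquad\bc\coloneqq\by+m\eta\bw,\qquad\bp\coloneqq\bc-\bv/n .
\end{gather*}
For small $\eta>0$, the vectors $\bq,\bc,\bp$ lie in $\Delta$.
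Among the $n-1=m+b$ agents other than agent~$1$, let $m$ agents have peak $\bq$, and let one agent have peak $\be_j$ for each $j\in B$.
The residual of agent~$1$ is $(m+1)\by-m\bq=\bc$.

\medskip
\underline{Step 1}: If agent $1$ reports $\bp$, she receives $\bc$.
The mismatch is $\bv/n$.
By \Cref{lem:symmetric}(iii), it is supported by $1/\mu_s$ times the indicator vector of $T$.
Let $\bz\coloneqq\bx_i-\bp_i$ for an agent $i\ne1$.
Her peak has at most $a$ positive coordinates in $S$, so $\bz$ has at most $a$ negative coordinates in $S$.
\Cref{lem:symmetric}(vi) and \Cref{lem:partition}(i) give $\|\bz\|=\bz(T)/\mu_s\le(\kappa/\mu_s)\|\bz\|$, and hence $\bz=\bm0$.
Thus all other agents receive their peaks.

\medskip
\underline{Step 2}: If agent $1$ reports $\bq$, she receives $\by$.
The mismatch is $(m+1)\eta\bw$.
Let $\bh$ support $\bw$.
By averaging over permutations, we may assume that $\bh$ takes constant values $h_A,h_B,h_T$ on $A,B,T$.
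Since $\bw$ is negative on $A$ and zero on $B$, \Cref{lem:symmetric}(v) gives $h_A\le h_B$.
If $h_A=h_B$, then $\|\bw\|=h_T-h_A=\bh\cdot\bv\le1/\mu_s$.
This is impossible, because \Cref{lem:partition}(i) gives $1=\bw(T)\le\kappa\|\bw\|$.
Hence $h_A<h_B$.

Consider the agent with peak $\be_j$, where $j\in B$, and let $\bx$ be her bundle.
By \Cref{lem:symmetric}(vi), $\bh$ supports $\bx-\be_j$.
For $k\in A$, \Cref{lem:symmetric}(v) then gives $x_j-1\ge x_k\ge0$, so $\bx=\be_j$.
The remaining $m+1$ agents all report $\bq$ and share the objects in $A\cup T$.
By equal treatment of equals, each of them receives $\by$.

\medskip
\underline{Step 3}: An agent with peak $\bp$ strictly prefers $\by$ to $\bc$.
Let $\chi(\tau)\coloneqq\|\bv-\tau\bw\|$.
Then $\|\bc-\bp\|=\chi(0)/n$ and $\|\by-\bp\|=\chi(nm\eta)/n$.
For $\tau^*\coloneqq(1/t+1/s)/(1/t+1/a)>0$, the vector $\bv-\tau^*\bw$ is constant on $A\cup T$ and equals $-1/s$ on $B$.
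It is therefore $\frac bs(\bu_{M\setminus B}-\bu_B)$.
By \Cref{lem:symmetric}(iii) and \Cref{lem:partition}(ii),
\[
\chi(\tau^*)=\frac{b}{s\mu_b}<\frac1{\mu_s}=\chi(0).
\]
Since $\chi$ is convex, $\chi(\tau)<\chi(0)$ for all $\tau\in(0,\tau^*]$.
For $\eta\le\tau^*/(nm)$, agent~$1$ with true peak $\bp$ thus gains by reporting $\bq$.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the positive results for fractional assignment depend essentially on the $\ell_1$ distance.
Under any strictly convex norm, and on any single-peaked domain containing its preferences, efficiency and strategyproofness place the entire burden of a moderate conflict on one agent.
Among symmetric norms, the combination of properties achieved by \citet{KawaseSuSuYo26} singles out $\ell_1$, apart from one undecided case.

Three questions remain open.
The first is that undecided case, $\ell_\infty$ with four agents.
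The second is whether utilitarian-optimality in \Cref{thm:unique} can be weakened to Pareto efficiency; \Cref{cor:unfair} shows that it can for strictly convex norms, but we have not settled the other symmetric norms.
The third is to describe all efficient and strategyproof mechanisms at profiles that are not moderate.
\Cref{ex:no-dictator} shows that the uniform rule can reappear there, once the scapegoat has been pushed to the boundary.

\appendix

\section{Proofs of \texorpdfstring{\Cref{lem:direction,lem:generic}}{Lemmas 3 and 4}}
\label{app:analytic}

\begin{proof}[Proof of \Cref{lem:direction}]
Since $\dim V\ge2$, there is a two-dimensional subspace $\Pi\subseteq V$ containing $\bD$.
Let $L$ be a linear functional with $L\le\|\cdot\|$ and $L(\bD)=\|\bD\|$.
From each line of $\Pi$ through the origin other than $\R\bD$, choose a nonzero vector $\bw$ with $L(\bw)\le0$.
This gives uncountably many pairwise non-parallel vectors.
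For each of them, the function $g_{\bw}(\xi)\coloneqq\|\bD-\xi\bw\|$ is strictly convex, because the norm is strictly convex and the line $\bD+\R\bw$ avoids the origin.
For $\xi\ge0$ we have $g_{\bw}(\xi)\ge L(\bD-\xi\bw)\ge g_{\bw}(0)$, so $g_{\bw}$ is nondecreasing on $[0,\infty)$.

Call $\bw$ \emph{bad} if $g_{\bw}$ agrees with a polynomial $G$ on some open interval $I$.
It suffices to show that only countably many of the chosen vectors are bad.
Let $\bw$ be bad, and let $k$ be the degree of $G$; strict convexity gives $k\ge2$.
Write each $\bz\in\Pi$ as $\alpha(\bz)\bD-\beta(\bz)\bw$ with linear functionals $\alpha,\beta$.
On the nonempty open set $\{\bz\in\Pi\mid\alpha(\bz)>0,\ \beta(\bz)/\alpha(\bz)\in I\}$, homogeneity of the norm gives
\[
\|\bz\|=\frac{Q(\bz)}{\alpha(\bz)^{k-1}},\qquad\text{where }Q\coloneqq\alpha^kG(\beta/\alpha).
\]
Here $Q$ is a polynomial on $\Pi$.
Up to sign, $Q(\bw)$ is the leading coefficient of $G$, so $Q(\bw)\ne0$.

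Suppose that the open sets of two distinct bad vectors $\bw,\bw'$ intersect, and mark the objects belonging to $\bw'$ with primes.
Then $Q\cdot(\alpha')^{k'-1}=Q'\cdot\alpha^{k-1}$ on a nonempty open set, and hence on all of $\Pi$.
At $\bw$, the right-hand side vanishes because $\alpha(\bw)=0$.
The left-hand side does not, because $\bw$ is not parallel to $\bw'$.
Thus the open sets are pairwise disjoint, and there are only countably many of them.
\end{proof}

\begin{proof}[Proof of \Cref{lem:generic}]
Fix a nonempty set $T$ of size $k$.
Let $Z_T\subseteq(0,\varepsilon)^{2k}$ be the relatively closed set of tuples $(a_i^0,a_i^1)_{i\in T}$ at which the sum in \eqref{eq:alternating} vanishes.
We first show that $Z_T$ has empty interior.

Suppose that $Z_T$ contains an open box, and fix the coordinates $a_i^1$ in this box.
Then, on an open box of values $(a_i^0)_{i\in T}$, the function $g(\sum_{i\in T}a_i^0)$ is a sum of functions each of which is independent of at least one coordinate.
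Taking a forward difference with step $h$ in each of the $k$ coordinates annihilates every such function.
Hence the $k$th forward difference of $g$ with step $h$ vanishes on some fixed open interval, for all small $h>0$.
The same holds on a smaller interval for the convolution of $g$ with any sufficiently narrow smooth kernel.
Dividing by $h^k$ and letting $h\to0$ shows that each such convolution is a polynomial of degree less than $k$ there.
As a uniform limit of these convolutions, $g$ is also a polynomial on the smaller interval, a contradiction.

Now consider the completely metrizable product space of arrays $(a_{i,l})$ with $1\le i\le m$, $l\in\mathbb N$, and entries in $(0,\varepsilon)$.
For each nonempty $T$ and each choice of indices $l_i\ne l_i'$ for $i\in T$, the arrays with $(a_{i,l_i},a_{i,l_i'})_{i\in T}\in Z_T$ form a closed set with empty interior.
There are countably many such sets, so by Baire's theorem some array avoids all of them.
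Let $A_i\coloneqq\{a_{i,l}\mid l\in\mathbb N\}$.
The case $T=\{i\}$ shows that the entries $a_{i,l}$ are distinct for distinct $l$.
Thus each $A_i$ is infinite, and \eqref{eq:alternating} holds.
\end{proof}

\end{document}
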